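\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\rh}{\widetilde{\mathrm{H}}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\qand}{\quad\mbox{and}\quad}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\LCM}{LCM}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

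\title{Lattice complements with homology in prescribed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faridi asked whether a finite lattice with homology in degree $a+b+2$ contains
two complements whose lower intervals have homology in degrees $a$ and $b$.
Faridi, Veer and Welker found such pairs with control over the sum of the two
degrees. We show that for every such lattice and every choice of $a$ and $b$ there
is an element with homology in degree exactly $a$ which has a complement with
homology in a degree at most $b$, and a complement with homology in a degree at
least $b$. We obtain both degrees exactly for top-dimensional homology, which
settles a question of Faridi, Veer and Welker. We do the same for sequentially
Cohen--Macaulay lattices, and for lattices in which the elements with homology
in any one degree form an antichain. As a consequence, complementary Betti numbers
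exist in all degrees for monomial ideals which are Cohen--Macaulay, are generic
or have a pure resolution, and for squarefree ideals which are sequentially
Cohen--Macaulay or componentwise linear. The general question remains open.
\end{abstract}

\maketitle

\section{Introduction}

Two elements of a finite lattice $L$ are \emph{complements} if their meet is
$\zero$ and their join is $\one$. We write $\MC(x)$ for the set of complements
of $x$, and $\Lb$ for $L\setminus\{\zero,\one\}$. Work of Crapo~\cite{Cra66},
Baclawski~\cite{Bac77}, and Bj\"orner and Walker~\cite{BW83} shows that the
complements of a single element govern the M\"obius number, the homology and the
homotopy type of $\Lb$. In particular, if $\Lb$ has non-vanishing homology then
every element has a complement. The study of syzygies of monomial ideals led
Faridi to ask for more. Here and below, homology is reduced and has
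coefficients in a fixed field $\KK$.

\begin{question}[{\cite{Far19}, \cite[Question~1.1]{FVW26}}]\label{que:main}
Let $L$ be a lattice with $\rh_k(\Lb)\neq0$ for some $k\geq 0$, and let
$a,b\geq-1$ satisfy $a+b=k-2$. Does $L$ contain complements $x,y$ with
\[
\rh_a\big((\zero,x)_L\big)\neq0\qand\rh_b\big((\zero,y)_L\big)\neq0\,?
\]
\end{question}

The answer is positive for LCM lattices of simplicial forests~\cite{Far19},
for the top-dimensional homology of order duals of face lattices of simplicial
complexes~\cite[Theorem~3.5]{FS22}, and for face lattices of simplicial
complexes and geometric lattices~\cite[Theorem~1.3, Proposition~7.2]{FVW26}.
Two results hold for all lattices. Adiprasito, Bj\"orner, Hakavuori,
Margaritis and Welker~\cite{ABHMW} obtain the prescribed degrees and
$x\vee y=\one$, but not $x\wedge y=\zero$. The main theorem of Faridi, Veer and
Welker~\cite[Theorem~1.2]{FVW26} provides, for each $x\in\Lb$, elements
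$y\in\MC(x)$ and $z\in(\zero,x]_L\cap\MC(y)$ with homology in two degrees whose
sum is $k-2$. It determines these degrees when $x$ is an atom, but in general
they cannot be chosen.

Our first theorem holds for all lattices and all $a,b$. It produces
complements for which one degree is prescribed and the other is bounded from
either side.

\begin{theorem}\label{thm:main}
Let $L$, $k$, $a$, $b$ be as in Question~\ref{que:main}. Then there are
$x\in\Lb$, complements $y^-,y^+\in\MC(x)$ and integers $b^-\leq b\leq b^+$ with
\[
\rh_a\big((\zero,x)_L\big)\neq0,\quad
\rh_{b^-}\big((\zero,y^-)_L\big)\neq0\qand
\rh_{b^+}\big((\zero,y^+)_L\big)\neq0 .
\]
Moreover, $\rh_{k-2-b^+}\big((\zero,z)_L\big)\neq0$ for some
$z\in(\zero,x]_L\cap\MC(y^+)$.
\end{theorem}

What separates this from Question~\ref{que:main} is a possible gap at $b$ among
the degrees of the complements of $x$. Such a gap splits a chain complex
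attached to $x$. By combining these splittings we obtain both degrees exactly
under an incomparability hypothesis.

\begin{theorem}\label{thm:antichain}
Let $L$, $k$, $a$, $b$ be as in Question~\ref{que:main}. Suppose that
\[
\big\{\,w\in\Lb : \rh_j\big((\zero,w)_L\big)\neq0\,\big\}
\]
is an antichain for $j=a$ and for all $j$ with $b<j\leq k-2$. Then
Question~\ref{que:main} has a positive answer.
\end{theorem}

This extends \cite[Theorem~1.3]{FVW26} from simplicial complexes to all regular
CW complexes whose faces form a lattice. It also covers the homologically
monotonic lattices of~\cite{FMS16}.

Faridi, Veer and Welker propose a two-sided strengthening of
Question~\ref{que:main} in \cite[Question~7.1]{FVW26}. They prove it for
geometric lattices and show that it fails in general. They end by asking whether
it holds when $k=\dim\Lb$ \cite[Question~7.6]{FVW26}. We show that it does.

\begin{theorem}\label{thm:twosided}
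Let $L$, $k$, $a$, $b$ be as in Question~\ref{que:main}. Suppose that
$\dim\Lb=k$, or that $\Lb$ is sequentially Cohen--Macaulay over $\KK$. Then there
are $x\in\Lb$ and $y,y'\in\MC(x)$ for which the four groups
\[
\rh_a\big((\zero,x)_L\big),\quad \rh_b\big((x,\one)_L\big),\quad
\rh_b\big((\zero,y)_L\big),\quad \rh_a\big((y',\one)_L\big)
\]
are non-zero. If $\dim\Lb=k$, one can take $y=y'$.
\end{theorem}

For a monomial ideal $I$ in a polynomial ring $S$ over $\KK$, let $\lcm(I)$ be
the least common multiple of its minimal generators. In this language we prove
the following.

\begin{theorem}\label{thm:ideals}
Let $p,q\geq1$ and $\beta_{p+q,\lcm(I)}(S/I)\neq0$. Suppose that one of the
following holds.
\begin{enumerate}
\item $S/I$ has a pure resolution, or $I$ is generic.
\item $I$ is squarefree and componentwise linear.
\item $S/I$ is Cohen--Macaulay, or $I$ is squarefree and $S/I$ is sequentially
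Cohen--Macaulay.
\end{enumerate}
Then there are monomials $\m,\m'$ with
\[
\beta_{p,\m}(S/I)\neq0,\quad\beta_{q,\m'}(S/I)\neq0,\quad
\lcm(\m,\m')=\lcm(I),\quad\gcd(\m,\m')\notin I .
\]
In case \textup{(3)} at least $\binom{p+q}{p}$ monomials $\m$ occur in such pairs.
\end{theorem}

Section~\ref{s:prelim} sets up resolutions labeled by a lattice.
Sections~\ref{s:degrees} and~\ref{s:antichain} contain the proofs of
Theorems~\ref{thm:main} and~\ref{thm:antichain}. In Section~\ref{s:cycles} we
find complements from the shape of a single cycle and deduce
Theorem~\ref{thm:twosided}. Section~\ref{s:Betti} treats monomial ideals, and
Section~\ref{s:open} describes what remains open.

\section{Preliminaries}\label{s:prelim}

All lattices are finite. We identify a poset with its order complex and
refer to \cite{Bjo95} for poset topology. It is convenient to shift degrees by
two. For $w\neq\zero$ put
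\[
\beta_i(w)=\dim_\KK\rh_{i-2}\big((\zero,w)_L\big),
\]
and put $\beta_0(\zero)=1$ and $\beta_i(\zero)=0$ for $i\neq0$. Throughout,
\[
B_i=\{w\in\Lb:\beta_i(w)\neq0\},\qquad n=k+2,\quad p=a+2,\quad q=b+2 .
\]
Thus $p,q\geq1$ and $p+q=n$. Question~\ref{que:main} asks whether
$\beta_n(\one)\neq0$ forces a pair of complements in $B_p\times B_q$.

The following notions are the usual ones for multigraded free resolutions,
stated for an arbitrary lattice.

\begin{definition}
An \emph{$L$-complex} is a finite-dimensional chain complex
$G=\bigoplus_{i\geq0}G_i$ over $\KK$, with decompositions
$G_i=\bigoplus_{w\in L}G_{i,w}$ such that
$\partial G_{i,w}\subseteq\bigoplus_{v\leq w}G_{i-1,v}$. Elements of $G_{i,w}$
are \emph{homogeneous} with \emph{label} $w$. An \emph{$L$-subcomplex} is a
subcomplex spanned by homogeneous elements. For an order ideal $A\subseteq L$,
let $G_A$ be the $L$-subcomplex spanned by the elements with label in $A$. The
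complexes $G_{\leq w}$ and $G_{<w}$ are special cases.

We call $G$ \emph{augmented} if $G_0=G_{\leq\zero}=\KK$. It is a
\emph{resolution} if it is augmented and $G_{\leq w}$ is exact for all
$w\neq\zero$. An \emph{$L$-map} between augmented $L$-complexes is a chain map
$f:G\to G'$ which is the identity in degree $0$ and does not increase labels,
that is, $f(G_{\leq w})\subseteq G'_{\leq w}$ for all $w$.
\end{definition}

\begin{lemma}\label{lem:comparison}
If $G$ is augmented and $G'$ is a resolution, then there is an $L$-map
$G\to G'$. Any two such maps are homotopic by a homotopy which does not increase
labels.
\end{lemma}

\begin{proof}
Fix a homogeneous basis of $G$ and use induction on the degree. A basis element
$g$ of positive degree has a label $w\neq\zero$. The cycle $f(\partial g)$ lies
in the exact complex $G'_{\leq w}$, so we can choose $f(g)\in G'_{\leq w}$ with
boundary $f(\partial g)$. Given two maps $f,f'$, put $h=0$ on $G_0$ and choose
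$h(g)\in G'_{\leq w}$ with boundary $f(g)-f'(g)-h(\partial g)$.
\end{proof}

Consequently an $L$-map between two resolutions induces isomorphisms
$\mathrm H_*(G_A/G_{A'})\cong\mathrm H_*(G'_A/G'_{A'})$ for all order ideals
$A'\subseteq A$.

One resolution is the \emph{chain resolution} $C$. The space $C_i$ has as basis
the chains $w_1<\dots<w_i$ in $L\setminus\{\zero\}$, and the differential is the
simplicial one. Such a chain has label $w_i$, and the empty chain has label
$\zero$. The complex $C_{\leq w}$ is exact because $(\zero,w]_L$ is a cone.
Comparison with $C$ gives, for every resolution $G$, every non-empty order ideal
$A$ and every $w\in L$,
\begin{equation}\label{eq:homology}
\mathrm H_i(G_A)\cong\rh_{i-2}(A\setminus\{\zero\})\qand
\dim_\KK\mathrm H_i(G_{\leq w}/G_{<w})=\beta_i(w).
\end{equation}
In particular $\dim_\KK G_{i,w}\geq\beta_i(w)$.

We also fix a \emph{minimal resolution} $F$. It is built along a linear
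extension of $L$, starting from $F_{\leq\zero}=\KK$. Once $F_{<w}$ is known, let
$F_{i,w}$ be a copy of $\mathrm H_{i-1}(F_{<w})$, and let $\partial$ send a basis
of it to representing cycles. Then $F_{\leq w}$ is exact, and for $w\neq\zero$
\begin{equation}\label{eq:minimal}
\partial \mbox{ maps } F_{i,w}\mbox{ injectively into }F_{<w}.
\end{equation}
By \eqref{eq:homology}, $\dim_\KK F_{i,w}=\beta_i(w)$. Up to a shift, $F$ is the
synor complex of~\cite{ABHMW}.

For $x\in\Lb$ we use the two order ideals
\[
D(x)=\{w\in L: w\wedge x=\zero\}\qand N(x)=\{w\in L:w\vee x\neq\one\},
\]
so that $\MC(x)=D(x)\setminus N(x)$.

\begin{lemma}\label{lem:N}
For $x\in\Lb$ the complexes $F_{N(x)}$ and $F/F_{N(x)}$ are exact.
\end{lemma}

\begin{proof}
The poset $N(x)\setminus\{\zero\}$ is contractible by means of
$w\leq w\vee x\geq x$. Now use \eqref{eq:homology} and the exactness of
$F=F_{\leq\one}$.
\end{proof}

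The tensor product of two $L$-complexes is an $L$-complex, in which
$G_{i,u}\otimes G'_{j,v}$ has label $u\vee v$. For monomial ideals this is a
construction of Herzog~\cite{Her07}. We have
\begin{equation}\label{eq:tensor}
(G\otimes G')_{\leq w}=G_{\leq w}\otimes G'_{\leq w}.
\end{equation}
Fix an $L$-map $\mu:F\otimes F\to F$, that is, a multiplication on $F$
(compare~\cite{Kat19}). Let
\[
\varphi:(F\otimes F)_n\longrightarrow F_{n,\one}
\]
be $\mu$ followed by the projection onto the label $\one$. Put
$J=(F\otimes F)_{<\one}$, and write $\zeta\equiv\zeta'$ if $\zeta-\zeta'\in J$.
We call $\zeta\in(F\otimes F)_n$ a \emph{relative cycle} if
$\partial\zeta\equiv0$.

\begin{lemma}\label{lem:phi}
\hfill
\begin{enumerate}
\item The map $\varphi$ vanishes on $J$ and on boundaries.
\item If an $L$-subcomplex $G\subseteq F\otimes F$ is a resolution, then
$\varphi$ induces an isomorphism $\mathrm H_n(G/G_{<\one})\cong F_{n,\one}$.
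\item Let $0\neq e\in F_{n,\one}$, and choose $t\in F_1$ with $\partial t=1$.
Then $\partial e\otimes t$ is a relative cycle and
$\varphi(\partial e\otimes t)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\mu(J)$ and $\partial F$ lie in $F_{<\one}$. Part (2)
holds because $\mu|_G$ is an $L$-map between resolutions. For (3), the boundary
of $\partial e\otimes t$ is $\pm\partial e\otimes1\in J$. Applying (1) to
$\partial(e\otimes t)$ gives
$\varphi(\partial e\otimes t)=\pm\varphi(e\otimes1)$. This is non-zero by (2)
for $G=F\otimes F_0$.
\end{proof}

\section{Complementary homologies in prescribed degrees}\label{s:degrees}

In this section we prove Theorem~\ref{thm:main}. The first ingredient is a
resolution adapted to a given element. A tensor product of this kind is used by
Herzog and Srinivasan~\cite{HS15} when the element is an atom.

\begin{proposition}\label{prop:decomposition}
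For every $x\in\Lb$ the complex $G(x)=F_{\leq x}\otimes F_{D(x)}$ is a resolution.
Hence, for all $w\in L$ and all $i$,
\begin{equation}\label{eq:inequality}
\beta_i(w)\ \leq\sum_{\substack{z\leq x,\ y\wedge x=\zero\\ z\vee y=w}}\ \
\sum_{r+s=i}\beta_r(z)\,\beta_s(y).
\end{equation}
\end{proposition}

\begin{proof}
Let $w\neq\zero$. By \eqref{eq:tensor},
$G(x)_{\leq w}=F_{\leq w\wedge x}\otimes(F_{D(x)})_{\leq w}$. If
$w\wedge x\neq\zero$, the first factor is exact. Otherwise the second factor is
$F_{\leq w}$, which is exact. In both cases the product is exact. The right hand
side of \eqref{eq:inequality} is $\dim_\KK G(x)_{i,w}$.
\end{proof}

For $w=\one$, inequality \eqref{eq:inequality} is a quantitative form of the
first assertion of \cite[Theorem~1.2]{FVW26}.

The second ingredient moves a relative cycle to a prescribed bidegree while
keeping its first tensor factor inside a given subcomplex. For $P=F_{<\one}$ it
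recovers the existence theorem of~\cite{ABHMW} quoted in the introduction. Our
proofs rely on the freedom to choose $P$.

\begin{lemma}\label{lem:shift}
Let $P\subseteq F_{<\one}$ be an $L$-subcomplex. Let
$\zeta=\sum_{i\geq p}\zeta_i$, with $\zeta_i\in P_i\otimes F_{n-i}$, be a relative
cycle such that $\varphi(\zeta)\neq0$. Then there are $x\in B_p$ and $y\in B_q$ with
\[
P_{p,x}\neq0\qand x\vee y=\one .
\]
If moreover $\zeta_p=0$ and $P\subseteq F_{\leq u}$, then one can choose $x<u$.
\end{lemma}

\begin{proof}
Write $\partial=\partial'+\partial''$, where
\[
\partial'(g\otimes h)=\partial g\otimes h\qand
\partial''(g\otimes h)=(-1)^{\deg g}g\otimes\partial h .
\]
The subspace $J$ is bigraded and is stable under $\partial'$ and $\partial''$.
For $i\geq1$ we have
\[
(P_i\otimes F)\cap J=\bigoplus_{x\in\Lb}P_{i,x}\otimes F_{N(x)}.
\]
So by Lemma~\ref{lem:N} the image of $P_i\otimes F$ modulo $J$ is exact with
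respect to $\partial''$.

We modify $\zeta$ for $i=n,n-1,\dots,p+1$ in turn. Suppose that $\zeta_j=0$ for
all $j>i$. The component of $\partial\zeta$ in $P_i\otimes F$ is then
$\partial''\zeta_i$, so $\partial''\zeta_i\equiv0$. Hence
$\zeta_i\equiv\partial''\xi$ for some $\xi\in P_i\otimes F_{n-i+1}$. Replace
$\zeta$ by
\[
\zeta-\zeta_i-\partial'\xi\ \equiv\ \zeta-\partial\xi .
\]
This is a relative cycle in $P\otimes F$ whose components with index at least
$i$ vanish. It has the same image under $\varphi$ by Lemma~\ref{lem:phi}(1).

We end with $\zeta\in P_p\otimes F_q$ such that $\partial''\zeta\equiv0$ and
$\varphi(\zeta)\neq0$. Write $\zeta=\sum_x\zeta^x$ with
$\zeta^x\in P_{p,x}\otimes F_q$, and choose $x$ with $\varphi(\zeta^x)\neq0$.
Then $x\in B_p$ and $P_{p,x}\neq0$. If the original $\zeta_p$ was zero, then the
final $\zeta$ lies in $(\partial P_{p+1})\otimes F_q$. In that case
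$P\subseteq F_{\leq u}$ implies $x<u$, by \eqref{eq:minimal}.

It remains to find $y$. The element $\partial''\zeta^x$ is a $\partial''$-cycle
of $P_{p,x}\otimes F_{N(x)}$. By Lemma~\ref{lem:N} it equals $\partial''\chi$ for
some $\chi\in P_{p,x}\otimes(F_{N(x)})_q\subseteq J$. All cycles of $F$ are
boundaries, and therefore lie in $F_{<\one}$. Thus
\[
\zeta^x-\chi\in P_{p,x}\otimes(F_{<\one})_q
=\bigoplus_{y\in B_q}P_{p,x}\otimes F_{q,y}.
\]
Since $\varphi(\zeta^x-\chi)\neq0$, this element is not in $J$. So
$x\vee y=\one$ for some $y\in B_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
X=\{x\in B_p: x\vee w=\one\mbox{ for some }w\in B_q\}.
\]
Lemma~\ref{lem:shift}, applied to $P=F_{<\one}$ and the relative cycle of
Lemma~\ref{lem:phi}(3), shows that $X\neq\emptyset$. We claim that every minimal
element $x$ of $X$ has the required properties.

Choose $w\in B_q$ with $x\vee w=\one$. By \eqref{eq:inequality} we can write
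$w=z'\vee y^-$, where $z'\leq x$, $y^-\wedge x=\zero$, and $\beta_s(y^-)\neq0$
for some $s\leq q$. Then $x\vee y^-=x\vee w=\one$. So $y^-\in\MC(x)$, and we set
$b^-=s-2$.

By Proposition~\ref{prop:decomposition} and Lemma~\ref{lem:phi}(2) there is a
relative cycle $\zeta\in G(x)_{n,\one}$ with $\varphi(\zeta)\neq0$. Suppose that
$\zeta$ lies in $\bigoplus_{i>p}(F_{\leq x})_i\otimes F_{n-i}$. Then
Lemma~\ref{lem:shift} for $P=F_{\leq x}$ gives an element of $X$ strictly below
$x$, a contradiction. Hence $\zeta$ has a non-zero component in some
$F_{i,z}\otimes F_{n-i,y^+}$ with $i\leq p$. Here $z\leq x$,
$y^+\wedge x=\zero$ and $z\vee y^+=\one$. So $y^+$ is a complement of both $x$
and $z$, and in particular $z\neq\zero$. Finally, $b^+=n-i-2$ satisfies
$b^+\geq b$ and $k-2-b^+=i-2$.
\end{proof}

\section{Lattices with homology supported on antichains}\label{s:antichain}

This section contains the proof of Theorem~\ref{thm:antichain}. We first show
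how a gap among the degrees of the complements of $x$ affects $F$. We identify
$F/F_{N(x)}$, as a vector space, with the span of the homogeneous elements whose
labels are not in $N(x)$.

\begin{lemma}\label{lem:split}
Let $x$ be a minimal element of $B_p$, and suppose that
$\MC(x)\cap B_q=\emptyset$. Then there is a chain map
$\lambda_x:F\to F/F_{N(x)}$ such that
\begin{enumerate}
\item $\lambda_x$ does not increase labels;
\item $\lambda_x$ is the natural projection in degrees at most $q$;
\item $\lambda_x$ vanishes on $F_{<\one}$ in degrees at least $n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=G(x)$ and choose an $L$-map $\alpha_0:F\to G$. By
Lemma~\ref{lem:comparison}, $\mu\alpha_0-\id=\partial h+h\partial$ for a homotopy
$h$ which does not increase labels. By \eqref{eq:minimal} this difference
strictly lowers labels, so it is nilpotent. Hence $\mu\alpha_0$ is invertible,
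and its inverse is an $L$-map. The $L$-map $\alpha=\alpha_0(\mu\alpha_0)^{-1}$
satisfies $\mu\alpha=\id$. We get induced chain maps
\[
\bar\alpha:F\to G/G_{N(x)}\qand\bar\mu:G/G_{N(x)}\to F/F_{N(x)},
\]
whose composition is the natural projection.

For $z\leq x$ we have $z\vee y\in N(x)$ if and only if $y\in N(x)$. Therefore
\[
G/G_{N(x)}=F_{\leq x}\otimes E,\qquad\mbox{where}\quad
E=F_{D(x)}/F_{D(x)\cap N(x)} .
\]
Now $E_j=\bigoplus_{y\in\MC(x)}F_{j,y}$, so $E_q=0$ by assumption. Thus $E$ is
the direct sum of its subcomplexes $E^-=\bigoplus_{j<q}E_j$ and
$E^+=\bigoplus_{j>q}E_j$. Let $\varepsilon$ be the corresponding projection of
$F_{\leq x}\otimes E$ onto $F_{\leq x}\otimes E^-$. It is a chain map and
preserves labels. Define
\[
\lambda_x=\bar\mu\,\varepsilon\,\bar\alpha .
\]
Property (1) is clear. Property (2) holds because $F_{\leq x}\otimes E^+$ is zero
in degrees at most $q$.

Since $x$ is minimal in $B_p$, we have $(F_{<x})_p=0$. By \eqref{eq:minimal} this
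gives $(F_{\leq x})_{p+1}=0$, and then $(F_{\leq x})_i=0$ for all $i>p$. So
$F_{\leq x}\otimes E^-$ is zero in degrees at least $n$. In degree $n-1$ it
equals $F_{p,x}\otimes E_{q-1}$, and all of this space has label $\one$. As
$\varepsilon\bar\alpha$ does not increase labels, (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:antichain}]
The hypothesis says that $B_i$ is an antichain for $i=p$ and for $q<i\leq n-2$.
Suppose that $B_p\times B_q$ contains no pair of complements. Then
Lemma~\ref{lem:split} applies to every $x\in B_p$. Consider the subcomplex
\[
K(x)=F_{<\one}\cap\ker\lambda_x .
\]
We claim that $K(x)$ is spanned by homogeneous elements. In degrees at most $q$
it agrees with $F_{N(x)}$, and in degrees at least $n-1$ it agrees with
$F_{<\one}$. Let $q<i\leq n-2$ and $w\in B_i$. The labels which occur in
$\lambda_x(F_{i,w})$ are elements of $B_i$ that are at most $w$, so they equal
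$w$. Hence $\lambda_x$ preserves labels on $(F_{<\one})_i$, and the claim follows.

Therefore
\[
P=F_{<\one}\cap\bigcap_{x\in B_p}K(x)
\]
is an $L$-subcomplex. It contains $(F_{<\one})_{n-1}$, so the relative cycle
$\partial e\otimes t$ of Lemma~\ref{lem:phi}(3) lies in $P_{n-1}\otimes F_1$.
Apply Lemma~\ref{lem:shift} with the roles of $p$ and $q$ exchanged. We get
$y\in B_q$ and $x\in B_p$ with $P_{q,y}\neq0$ and $x\vee y=\one$. But
$P_q\subseteq K(x)_q=(F_{N(x)})_q$, so $y\in N(x)$. This is a contradiction.
\end{proof}

\begin{example}
Let $L$ be the face poset of a regular CW complex, with $\zero$ and $\one$
adjoined, and suppose that $L$ is a lattice. Then $B_i$ is the set of cells of
dimension $i-1$, which is an antichain. So Question~\ref{que:main} has a positive
answer for all $k$, $a$, $b$.

The same conclusion holds if $L$ is homologically monotonic~\cite{FMS16}, or is
the LCM lattice of a rigid ideal~\cite{CM14}. In both cases the definition
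implies that every $B_i$ is an antichain.
\end{example}

\section{Complements detected by a cycle}\label{s:cycles}

An element with homology in degree $a$ need not have a complement with homology
in degree $b$; see \cite[Example~3.8]{FVW26}. We show that it does have one if it
detects a class of $\rh_k(\Lb)$ in the right bidegree.

The link of $x$ in $\Lb$ is $(\zero,x)_L*(x,\one)_L$. The sequence of link and
deletion, followed by the K\"unneth projection, gives a map
\[
\rho_x^{a,b}:\rh_k(\Lb)\longrightarrow
\rh_a\big((\zero,x)_L\big)\otimes\rh_b\big((x,\one)_L\big).
\]
Its value on the class of a cycle $\gamma$ depends only on those chains
$w_1<\dots<w_{n-1}$ of $\gamma$ for which $w_p=x$. Up to sign, each such chain is
sent to the tensor product of its parts below and above $x$.

\begin{proposition}\label{prop:local}
For every $x\in\Lb$,
\[
\rank\rho_x^{a,b}\ \leq\ \dim_\KK\rh_a\big((\zero,x)_L\big)\cdot
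\sum_{y\in\MC(x)}\dim_\KK\rh_b\big((\zero,y)_L\big).
\]
In particular, if $\rho_x^{a,b}\neq0$, then there are $y,y'\in\MC(x)$ with
\[
\rh_b\big((\zero,y)_L\big)\neq0\qand\rh_a\big((y',\one)_L\big)\neq0 .
\]
\end{proposition}

\begin{proof}
For $w\neq\zero$ let $c_w$ be the cone operator on $C_{\leq w}$. It sends a chain
of $j$ elements not containing $w$ to $(-1)^j$ times the chain with $w$ appended,
and all other chains to zero. It satisfies $\partial c_w+c_w\partial=\id$.

Fix a homogeneous basis of $F$. Tensor products of basis elements form a basis of
$G(x)$. Define an $L$-map $\nu:G(x)\to C$ recursively by
\[
\nu(g\otimes h)=c_w\,\nu\big(\partial(g\otimes h)\big)
\]
for a basis element $g\otimes h$ of positive degree and label $w$. Every chain
occurring in $\nu(g\otimes h)$ ends in $w$.

We claim that if a chain with $w_p=x$ occurs in $\nu(g\otimes h)$, then
$g\in F_{p,x}$. Use induction on the degree $i\geq p$ of $g\otimes h$. If $i=p$,
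then $g\otimes h$ has label $x$. The label of $h$ is then at most $x$ and lies in
$D(x)$, so it is $\zero$. Hence $h\in F_0$ and $g\in F_{p,x}$. If $i>p$, then the
chain without its last element occurs in $\nu(\partial g\otimes h)$ or in
$\nu(g\otimes\partial h)$. The first case is excluded by induction, because
$\partial g\in F_{<x}$. In the second case induction gives $g\in F_{p,x}$.

Let $Z$ be the space of relative cycles in $G(x)_{n,\one}$. As $\nu$ is an
$L$-map between resolutions and $C$ is exact, the map
\[
Z\longrightarrow\mathrm H_{n-1}(C_{<\one})=\rh_k(\Lb),\qquad
\zeta\longmapsto[\nu(\partial\zeta)],
\]
is surjective. Since $\nu(\zeta)=c_{\one}\nu(\partial\zeta)$, the chains of
$\nu(\partial\zeta)$ are those of $\nu(\zeta)$ with $\one$ removed. By the claim,
$\rho_x^{a,b}[\nu(\partial\zeta)]=0$ whenever the component of $\zeta$ in
\[
F_{p,x}\otimes\bigoplus_{y\in\MC(x)}F_{q,y}
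\]
is zero. So the rank of $\rho_x^{a,b}$ is at most the dimension of this space.
This proves the inequality and the existence of $y$. The element $y'$ is obtained
by applying the same result to the order dual of $L$.
\end{proof}

\begin{corollary}\label{cor:facet}
Suppose that a maximal chain $x_1<\dots<x_{n-1}$ of $\Lb$ lies in the support of
a $k$-cycle $\gamma$. Then $x=x_p$ has complements $y,y'$ for which the four
groups in Theorem~\ref{thm:twosided} are non-zero.
\end{corollary}

\begin{proof}
The parts of the chain below and above $x$ are facets of $(\zero,x)_L$ and
$(x,\one)_L$. So the cochains dual to them are cocycles. Up to sign, their tensor
product evaluates on $\rho_x^{a,b}[\gamma]$ to the coefficient of the chain in
$\gamma$. Hence $\rho_x^{a,b}\neq0$, and Proposition~\ref{prop:local} applies.
\end{proof}

In the top dimension the complements can be found inside the cycle, for all $p$
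at once. The proof uses the lattice version of the classical map which sends a
subspace to its Schubert symbol with respect to a flag. Write
$[n]=\{1,\dots,n\}$, and let $\Sigma_n$ be the poset of non-empty proper subsets
of $[n]$. It is a sphere of dimension $k$.

\begin{proposition}\label{prop:opposite}
Suppose that $\dim\Lb=k$, and let $x_1<\dots<x_{n-1}$ lie in the support of a
$k$-cycle $\gamma$. Then the support of $\gamma$ contains a chain
$y_1<\dots<y_{n-1}$ with $y_{n-i}\in\MC(x_i)$ for $1\leq i\leq n-1$.
\end{proposition}

\begin{proof}
Put $x_0=\zero$ and $x_n=\one$. Chains of $\Lb$ have at most $n-1$ elements, so
$x_i$ covers $x_{i-1}$ for all $i$. For $w\in\Lb$ let
\[
r(w)=\{i\in[n]: w\wedge x_i\not\leq x_{i-1}\}
=\{i\in[n]: w\wedge x_i\neq w\wedge x_{i-1}\}.
\]
The map $r$ is order preserving, and $r(w)\neq\emptyset$. Also $r(w)\neq[n]$,
since otherwise $w\wedge x_1<\dots<w\wedge x_n$ would be a chain of $n$ elements
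in $\Lb$. So $r$ maps $\Lb$ to $\Sigma_n$.

We have $r(x_i)=[i]$. Let $w_1<\dots<w_{n-1}$ be any chain with $r(w_i)=[i]$ for
all $i$. Then $w_i=w_i\wedge x_n=w_i\wedge x_i$, so $w_i\leq x_i$. If $w_i<x_i$,
the chain $w_1<\dots<w_i<x_i<\dots<x_{n-1}$ is too long. Hence
$x_1<\dots<x_{n-1}$ is the only chain of $n-1$ elements mapped onto
$[1]\subset\dots\subset[n-1]$, and $r_*(\gamma)\neq0$.

A non-zero $k$-cycle of the sphere $\Sigma_n$ contains every facet in its
support. Therefore the support of $\gamma$ contains a chain $y_1<\dots<y_{n-1}$
with $r(y_{n-i})=\{i+1,\dots,n\}$ for all $i$. Fix $i$ and put $y=y_{n-i}$. Then
$y\wedge x_i=y\wedge x_0=\zero$. For $j>i$ we have
$y\wedge x_j\not\leq x_{j-1}$, and so
\[
x_j=x_{j-1}\vee(y\wedge x_j)\leq x_{j-1}\vee y .
\]
Induction on $j$ gives $x_i\vee y=\one$.
\end{proof}

A simplicial complex is \emph{sequentially Cohen--Macaulay} over $\KK$ if, for
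each $d$, the subcomplex generated by its $d$-dimensional faces is
Cohen--Macaulay over $\KK$. By Duval~\cite{Duv96} this is equivalent to the
algebraic condition on the Stanley--Reisner ring. In such a complex,
\begin{equation}\label{eq:scm}
\mbox{a $d$-cycle which is not a boundary has a facet in its support.}
\end{equation}
Indeed, otherwise the cycle lies in the subcomplex generated by the
$(d+1)$-dimensional faces, which has no homology in degree $d$.

\begin{proof}[Proof of Theorem~\ref{thm:twosided}]
If $\Lb$ is sequentially Cohen--Macaulay, combine \eqref{eq:scm} with
Corollary~\ref{cor:facet}. If $\dim\Lb=k$, take a non-zero $k$-cycle and put
$x=x_p$ and $y=y'=y_q$ in Proposition~\ref{prop:opposite}. Both chains are
maximal and lie in the support of the cycle. As in the proof of
Corollary~\ref{cor:facet}, the maps $\rho_x^{a,b}$ and $\rho_y^{b,a}$ are
non-zero. Hence so are the four groups.
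\end{proof}

Our last criterion concerns cycles which are images of the boundary of a simplex.

\begin{proposition}\label{prop:boolean}
Suppose that an order preserving map $f:\Sigma_n\to\Lb$ is non-zero on $\rh_k$.
Then at least $\binom np$ elements of $B_p$ have a complement in $B_q$.
\end{proposition}

\begin{proof}
For $R\subseteq[n]$ let $u_R=\bigvee_{i\in R}f(\{i\})$. For $R\in\Sigma_n$ we
have $u_R\leq f(R)$. So $u:\Sigma_n\to\Lb$ is homotopic to $f$ and is non-zero on
$\rh_k$.

Fix a partition $[n]=A\sqcup A'$ with $|A|=p$. The element $v=u_A\wedge u_{A'}$
satisfies $v\leq u_{[n]\setminus\{i\}}$ for every $i$. If $v\neq\zero$, then
$u_R\leq u_R\vee v\geq v$ is a null-homotopy of $u$ in $\Lb$. Hence
$u_A\wedge u_{A'}=\zero$.

Let $T$ be the Taylor complex of the elements $f(\{i\})$. It has basis elements
$e_R$ for $R\subseteq[n]$, of degree $|R|$ and label $u_R$, and the simplicial
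differential. Barycentric subdivision followed by $u$ is an $L$-map $T\to C$. It
sends the cycle $\partial e_{[n]}\in T_{<\one}$ to a cycle which does not bound
in $C_{<\one}$. By Lemma~\ref{lem:comparison} every $L$-map $T\to C$ has this
property. So no $L$-map sends $e_{[n]}$ into $C_{<\one}$.

Now $T\cong T'\otimes T''$, where $T'$ and $T''$ are the Taylor complexes on $A$
and $A'$. Choose $L$-maps $\theta':T'\to F$, $\theta'':T''\to F$ and
$F\otimes F\to C$. Composing them shows that
$\theta'(e_A)\otimes\theta''(e_{A'})\notin J$. Hence there are $x_A\in B_p$ and
$y_A\in B_q$ with
\[
x_A\leq u_A,\qquad y_A\leq u_{A'},\qquad x_A\vee y_A=\one .
\]
These are complements, because $u_A\wedge u_{A'}=\zero$.

Finally, suppose that $x_A=x_R$ for a $p$-element set $R\neq A$, and choose
$i\in A\setminus R$. Then $x_A$ and $y_A$ are both at most
$u_{[n]\setminus\{i\}}\neq\one$, a contradiction. So the elements $x_A$ are
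distinct.
\end{proof}

\section{Complementary Betti numbers of monomial ideals}\label{s:Betti}

Let $I\subseteq S$ be a monomial ideal. Its LCM lattice $L=\LCM(I)$ consists of
the least common multiples of sets of minimal generators, ordered by
divisibility. By \cite[Theorem~2.1]{GPW99} we have
$\beta_{i,\m}(S/I)=\beta_i(\m)$ for $\m\in L$, and all other multigraded Betti
numbers vanish. Two monomials $\m,\m'\in L$ are complements exactly when
$\lcm(\m,\m')=\lcm(I)$ and $\gcd(\m,\m')\notin I$. Theorems~\ref{thm:main}
and~\ref{thm:antichain} therefore take the following form.

\begin{corollary}\label{cor:Betti}
Let $p,q\geq1$ and $\beta_{p+q,\lcm(I)}(S/I)\neq0$.
\begin{enumerate}
\item There are a monomial $\m$, complements $\m^-,\m^+$ of $\m$, and integers
$q^-\leq q\leq q^+$ such that $\beta_{p,\m}(S/I)$, $\beta_{q^-,\m^-}(S/I)$ and
$\beta_{q^+,\m^+}(S/I)$ are non-zero.
\item Suppose that for $i=p$, and for each $i$ with $q<i\leq p+q-2$, no
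multidegree of $\operatorname{Tor}^S_i(S/I,\KK)$ properly divides another. Then
there are complements $\m,\m'$ with $\beta_{p,\m}(S/I)\neq0$ and
$\beta_{q,\m'}(S/I)\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
Put $n=p+q$ and $k=n-2$.

(1) In a pure resolution the multidegrees in a fixed homological degree have
the same total degree, so Corollary~\ref{cor:Betti}(2) applies. A generic ideal
is minimally resolved by its Scarf complex~\cite{BPS98}. The faces of this
complex are the sets of generators whose least common multiple is attained by no
other set. If $\sigma,\tau$ are faces and $\lcm(\sigma)$ divides $\lcm(\tau)$,
then $\lcm(\sigma\cup\tau)=\lcm(\tau)$, and so $\sigma\subseteq\tau$. Hence
Corollary~\ref{cor:Betti}(2) applies again.

For the remaining cases we may take $I$ to be squarefree, since polarization
preserves the LCM lattice and the Cohen--Macaulay property. Let $V$ index the
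variables, and let $\m_\sigma$ be the product of the variables in
$\sigma\subseteq V$. Consider the Stanley--Reisner complex and its Alexander
dual,
\[
\Gamma=\{\sigma:\m_\sigma\notin I\}\qand
\Delta=\{\sigma:\m_{V\setminus\sigma}\in I\}.
\]
A variable not dividing $\lcm(I)$ is a cone point of both complexes. Deleting it
does not affect whether they are sequentially Cohen--Macaulay, so we assume that
$\lcm(I)=\m_V$. Hochster's formula, in the form given in~\cite{ER98}, states that
\begin{equation}\label{eq:hochster}
\beta_{i,\m_{V\setminus\sigma}}(S/I)=\dim_\KK\rh_{i-2}\big(\lk_\Delta(\sigma)\big)
\qquad\mbox{for }\sigma\in\Delta .
\end{equation}
In particular $\rh_k(\Delta)\neq0$.

(2) A squarefree ideal is componentwise linear if and only if $\Delta$ is
sequentially Cohen--Macaulay~\cite{HH99}. By \eqref{eq:scm}, some $k$-cycle of
$\Delta$ has a facet in its support. Let $L'$ be the lattice of faces of $\Delta$
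under reverse inclusion, with a least element adjoined. The barycentric
subdivision of the cycle has a maximal chain of $\overline{L'}$ in its support.
The interval $(\zero,\sigma)_{L'}$ is the barycentric subdivision of
$\lk_\Delta(\sigma)$. So Corollary~\ref{cor:facet} gives faces $\sigma,\tau$ with
$\sigma\cap\tau=\emptyset$, $\sigma\cup\tau\notin\Delta$,
\[
\rh_{p-2}\big(\lk_\Delta(\sigma)\big)\neq0\qand
\rh_{q-2}\big(\lk_\Delta(\tau)\big)\neq0 .
\]
By \eqref{eq:hochster} we can take $\m=\m_{V\setminus\sigma}$ and
$\m'=\m_{V\setminus\tau}$.

(3) Now $\Gamma$ is sequentially Cohen--Macaulay. Taking complements in $V$
identifies, up to signs, the chain complex of the pair $(2^V,\Delta)$ with the
augmented cochain complex of $\Gamma$. With $d=|V|-n-1$ this gives the Alexander
duality isomorphism
\[
\rh_k(\Delta)\cong\mathrm H_{k+1}(2^V,\Delta)\cong\rh^{\,d}(\Gamma).
\]
Hence $\rh_d(\Gamma)\neq0$. By \eqref{eq:scm}, some $d$-dimensional facet
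$\sigma$ of $\Gamma$ lies in the support of a cycle. The cochain dual to $\sigma$
is then a cocycle which is not a coboundary. The set $U=V\setminus\sigma$ is a
minimal non-face of $\Delta$ with $n$ elements, and the class of this cocycle
corresponds to $\pm[\partial U]$. Thus $[\partial U]\neq0$ in $\rh_k(\Delta)$.

For a non-empty face $\tau\in\Delta$, let $g(\tau)$ be the least common multiple
of the minimal generators which divide $\m_{V\setminus\tau}$. This defines an
order reversing map $g:\Delta\setminus\{\emptyset\}\to\Lb$. For $w\in\Lb$, the
fiber $\{\tau:g(\tau)\geq w\}$ has a greatest element, namely the set of
variables not dividing $w$. By Quillen's fiber theorem
\cite[Theorem~10.5]{Bjo95}, $g$ is a homotopy equivalence. Identify $U$ with
$[n]$. Then $R\mapsto g(U\setminus R)$ is an order preserving map
$\Sigma_n\to\Lb$ which is non-zero on $\rh_k$. Proposition~\ref{prop:boolean}
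completes the proof.
\end{proof}

Facet ideals of simplicial forests have sequentially Cohen--Macaulay
quotients~\cite{Far04}. So case (3) contains \cite[Theorem~3.5]{Far19}.

\section{Open questions}\label{s:open}

We have not settled Question~\ref{que:main} for arbitrary lattices. The results
above restrict a counterexample $(L,a,b)$ as follows.
\begin{itemize}
\item The map $\rho_x^{a,b}$ is zero for every $x\in\Lb$. In particular no
$k$-cycle contains a maximal chain, and $\dim\Lb>k$.
\item Every order preserving map $\Sigma_n\to\Lb$ is zero on $\rh_k$.
\item The hypothesis of Theorem~\ref{thm:antichain} fails for both $(a,b)$ and
$(b,a)$.
\item Some $x\in B_p$ has complements with homology in degrees below $b$ and
above $b$, but none with homology in degree $b$.
\end{itemize}

In the proof of Theorem~\ref{thm:antichain}, the hypothesis on $B_p$ is enough to
construct the maps $\lambda_x$. The hypotheses on the other sets $B_i$ serve only
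to make all the complexes $K(x)$ homogeneous with respect to the same labeling of
$F$. This suggests the following intermediate problem.

\begin{question}
Does Question~\ref{que:main} have a positive answer whenever $B_p$ and $B_q$ are
antichains?
\end{question}

\end{document}
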